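\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, stmaryrd}

\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}}
\def\Zp{\ZZ_{(p)}}
\def\Fbar{\overline{\FF}_p}
\def\hv{\hat{v}}
\def\tU{\widetilde{U}}
\def\tUp{\widetilde{\Upsilon}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Computing in the algebraic closure of $\FF_q(t)$ in polynomial time}
\author{Claude}
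\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kedlaya described the algebraic closure of $\FF_q(t)$ by means of generalized
power series and finite automata, and asked whether this description can be
used for efficient computation. We show that it can. We give a deterministic
algorithm that produces the complete, possibly transfinite, expansions of all
the roots of a polynomial over $\FF_q(t)$, encoded by linear automata, in time
polynomial in the degree, the height, $\log q$ and the characteristic. The field
operations, equality tests and valuations are also computed in polynomial time.
The main step reduces an arbitrary Frobenius-linear system over $\FF_q(t)$ to a
constant system, in polynomial time, even when its splitting field has
exponential degree. The proof uses neither Christol's theorem nor Kedlaya's.
\end{abstract}

\section{Introduction}

\subsection{Expanding roots, and what it costs}

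Let $\FF_q$ be a finite field of characteristic $p$, and let $P \in \FF_q[t,z]$
have degree $d$ in $z$. When $p > d$, the roots of $P$ are Puiseux series in $t$,
and Newton's algorithm finds them in polynomial time, as it does in
characteristic $0$ \cite{chistov, pw}. When $p \leq d$ this breaks down. The
standard example is Chevalley's polynomial $z^p - z - t^{-1}$, which has the root
\[
t^{-1/p} + t^{-1/p^2} + t^{-1/p^3} + \cdots.
\]
One has to work in the field $\Fbar((t^\QQ))$ of generalized power series, or
Hahn series, whose supports are arbitrary well-ordered subsets of $\QQ$. There
Newton's iteration is transfinite, and even a root truncated at a fixed power of
$t$ may have infinitely many terms.

Kedlaya \cite[Theorem~4.1.3]{ked} found a finite description of these roots,
extending Christol's theorem \cite{christol} on ordinary power series. A
generalized power series over a finite field is algebraic over $\FF_q(t)$ exactly
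when, after an affine change of the exponents, a finite automaton computes each
coefficient from the base $p$ digits of its exponent. In \cite[Section~8.1]{ked}
he asked whether one can calculate in the algebraic closure in this way, and he
identified three obstacles. The number of states appears to grow exponentially
under repeated multiplication. The methods depend badly on the size of the
coefficient field. And roots are extracted by way of additive polynomials, whose
coefficients are exponentially large in $d$.

Deterministic automata really are too large (Proposition~\ref{P:lower}). For
ordinary power series the remedy is known: the states form a vector space, and
one stores only the transition matrices. This space has polynomial dimension and
leads to fast algorithms \cite{bridy, bccd, abc}. Those results start from
finitely many initial terms of a power series root, and they do not apply to a
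root such as the one above. To our knowledge, no polynomial time algorithm for
expanding wildly ramified roots has been published.

\subsection{Results}

We encode a series by a \emph{linear automaton}. This is a collection of matrices
over $\FF_p$, indexed by digits, such that the coefficient of $t^\gamma$ is read
off from the product of the matrices attached to the digits of $\gamma$. The
precise definition is in Section~\ref{subsec:def}; from here on, ``automaton''
without qualification means a linear one.

Throughout, \emph{polynomial time} means deterministic time polynomial in $p$ and
in the length of the input. Polynomials are written densely, and finite fields
are given by multiplication tables over $\FF_p$. Thus $q$ enters only through $p$
and $\log q$.

\begin{theorem} \label{T:roots}
Let $q = p^r$. Given $P \in \FF_q[t,z]$ of degree $d \geq 1$ in $z$ and of degree
at most $h$ in $t$, one can compute in polynomial time finite extensions
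$F_1, \dots, F_s$ of $\FF_q$ and automata for series $x_i \in F_i((t^\QQ))$ with
the following property. As $i$ varies and $\iota$ runs over the
$\FF_q$-embeddings $F_i \to \Fbar$, the series $\iota(x_i)$ run through the
distinct roots of $P$, each occurring once. The sizes of the automata are bounded
by a polynomial in $d$, $h$ and $r$ that does not depend on $p$.
\end{theorem}

This rests on a statement about linear systems. For a matrix $X$, write
$X^\sigma$ for the matrix of $p$-th powers of its entries.

\begin{theorem} \label{T:system}
Given $M \in \GL_n(\FF_q(t))$, one can compute in polynomial time a constant
matrix $C \in \GL_n(\FF_q)$ and automata for the entries of a matrix
$\Xi \in \GL_n(\FF_q((t^\QQ)))$ such that
\[
\Xi^\sigma C = M \Xi .
\]
The solutions of $x^\sigma = Mx$ in $\Fbar((t^\QQ))^n$ are the vectors $\Xi y$
with $y \in \Fbar^{\,n}$ and $y^\sigma = Cy$.
\end{theorem}

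Taking for $M$ a companion matrix, we obtain all $p^n$ roots of a separable
additive polynomial $a_0 z + a_1 z^p + \cdots + a_n z^{p^n}$ in time polynomial
in $n$. The degrees of these roots, the prime-to-$p$ denominators of their
exponents, and the degrees of their coefficient fields can all be exponential
in $n$.

For arithmetic, we say that a series $x \in F((t^\QQ))$ is \emph{presented} if we
are given an automaton for $x$ and a nonzero polynomial in $F[t,z]$ with root $x$.

\begin{theorem} \label{T:arith}
For presented series over a finite field $F$, each of the following can be done
in polynomial time.
\begin{enumerate}
\item[(a)] Given $x$ and $y$, present $x+y$, $xy$ and, if $y \neq 0$, $x/y$.
\item[(b)] Given $x$ and $g \in F[t,y,z]$ with $g(t,x,z) \neq 0$, present the
roots of $g(t,x,z)$, up to conjugation of their coefficients over $F$.
\item[(c)] Given any number of series $x_1, y_1, \dots, x_k, y_k$, decide whether
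$\sum x_i y_i$ is zero, and if not, compute its valuation and leading coefficient.
\end{enumerate}
In (a) and (b), the size of each output automaton is polynomially bounded in
terms of $\log |F|$ and the degrees of the output polynomial, however the inputs
were obtained.
\end{theorem}

Together these theorems remove the three obstacles above, with one exception: the
running time is polynomial in $p$, not in $\log p$. We have not optimized
exponents or tested the algorithm in practice. We also do not address the
conjecture in several variables made in \cite[Section~8.2]{ked}.

The method replaces Newton's iteration by Berlekamp's algorithm \cite{berlekamp},
run over the field of generalized power series. Theorem~\ref{T:system} computes
the subalgebra of constants of $\FF_q((t^\QQ))[z]/(P)$. This is a finite ring,
and splitting it splits $P$.

Several ingredients have earlier sources. The triangular form in
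Chapter~\ref{sec:normal} is an effective version of Katz's canonical extension
\cite{katz}, and algorithms for the slopes of Frobenius modules were given by
Le Borgne \cite{leborgne}. The existence of $\Xi$ is the analogue of Roques's
theorem on Mahler systems in characteristic $0$ \cite{roques}; for algorithms in
that setting see \cite{cddm, fr}. Our treatment of the integer digits is
Christol's argument. The product of automata is a linear version of
\cite[Lemma~7.2.2]{ked} and of the convolution of regular sequences \cite{as},
and the reduction of automata is due to Sch\"utzenberger \cite{sch}.

\subsection{Structure of the paper}

Chapter~\ref{sec:auto} defines linear automata for series with rational exponents
(Section~\ref{subsec:def}), and shows how to combine them
(Section~\ref{subsec:ops}) and to extract information from them
(Section~\ref{subsec:reduce}).

Chapter~\ref{sec:normal} introduces a valuation adapted to a Frobenius system
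(Section~\ref{subsec:val}), uses it to split off a block
(Section~\ref{subsec:block}), and arrives at a triangular normal form
(Section~\ref{subsec:triangular}).

Chapter~\ref{sec:fund} solves the normal form (Section~\ref{subsec:solve}) and
builds automata for the solution, first for the digits after the radix point
(Section~\ref{subsec:frac}) and then for those before it
(Section~\ref{subsec:int}).

Chapter~\ref{sec:proofs} deduces Theorem~\ref{T:system}
(Section~\ref{subsec:const}), Theorem~\ref{T:roots} (Section~\ref{subsec:roots})
and Theorem~\ref{T:arith} (Section~\ref{subsec:arith}).
Chapter~\ref{sec:further} contains lower bounds and open problems.

\section{Linear automata}
\label{sec:auto}

This chapter sets up our data structure. We put $\HH = \FF_p((t^\QQ))$,
$K = \FF_p((t))$ and $\mathcal{O} = \FF_p\llbracket t \rrbracket$. The only facts
we need about generalized power series over a field are that they form a field,
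and that each coefficient of a product is a finite sum. We write $x_\gamma$ for
the coefficient of $t^\gamma$ in $x$, and $v(x)$ for the least exponent of $x$.
The valuation of a matrix is the least valuation of its entries, and
$X^{-\sigma}$ means $(X^\sigma)^{-1}$.

For a digit $a \in \{0, \dots, p-1\}$, the Cartier operator on $K$ is
$\Lambda_a(\sum f_m t^m) = \sum f_{pm+a} t^m$. It acts on matrices entrywise, and
it satisfies
\begin{equation} \label{eq:cartier}
f = \sum_a t^a \Lambda_a(f)^\sigma, \qquad \Lambda_a(f g^\sigma) = \Lambda_a(f)\, g.
\end{equation}

\subsection{Expansions and automata}
\label{subsec:def}

Let $\Zp$ be the ring of rationals with denominator prime to $p$, and put
$\PP = \Zp \cap [0,1)$. These are the numbers in $[0,1)$ whose base $p$ digits
are purely periodic. Write $\{\gamma\}$ for the fractional part of $\gamma$. The
\emph{shift} $\rho \mapsto \{p\rho\}$ permutes $\PP$, with finite orbits.

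\begin{defn}
An \emph{expansion} of a rational number $\gamma \geq 0$ consists of a string of
digits $a_{k-1} \cdots a_0 . b_1 \cdots b_m$, with $k, m \geq 0$, and a
\emph{tail} $\rho \in \PP$, such that
\[
\gamma = \sum_{i<k} a_i p^i + \sum_{j \leq m} b_j p^{-j} + p^{-m} \rho .
\]
An expansion with given $k$ and $m$ exists if and only if $\gamma < p^k$ and
$p^m \gamma \in \Zp$, and it is then unique.
\end{defn}

\begin{defn}
A \emph{linear automaton} with values in a finite field $F \supseteq \FF_p$
consists of:
\begin{itemize}
\item finite dimensional $\FF_p$-vector spaces $V$ and $V'$;
\item $\FF_p$-linear maps $B_b \colon V \to V$ and $A_a \colon V' \to V'$ for all
digits $a, b$;
\item $\FF_p$-linear maps $R \colon V \to V'$ and $\tau \colon V' \to F$;
\item a finite union $\Pi \subset \PP$ of shift orbits, and vectors $s_\rho \in V$
for $\rho \in \Pi$. We put $s_\rho = 0$ for $\rho \notin \Pi$.
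\end{itemize}
Its \emph{size} is the largest of $\dim V$, $\dim V'$ and $|\Pi|$. It
\emph{generates} a series $x \in F((t^\QQ))$ with $v(x) \geq 0$ if
\[
x_\gamma = \tau A_{a_{k-1}} \cdots A_{a_0} R B_{b_1} \cdots B_{b_m} s_\rho
\]
for every expansion of every $\gamma \geq 0$. For arbitrary $x \in F((t^\QQ))$,
an \emph{automaton for $x$} is an integer $m \geq 0$ together with a linear
automaton generating $t^m x$; we then count $m$ as part of the size.
\end{defn}

In an automaton of size $N$, the elements of $\Pi$ have denominators less than
$p^N$, so all the data take polynomially many bits. Tails allow us to avoid the
substitution $t \mapsto t^e$, in which $e$ could be exponentially large.

\begin{remark} \label{R:kedlaya}
A series generated by a linear automaton is $p$-quasi-automatic in the sense of
\cite{ked}. Indeed, let $e$ be a common denominator of $\Pi$ prime to $p$. Then
$x(t^e)$ has exponents in $\ZZ[1/p]$. Given such an exponent $\gamma$, the digits
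$b'$ of $\gamma/e$ are obtained from the digits $b$ of $\gamma$, from right to
left, by solving $eb' + c = b + pc'$ with carries $0 \leq c, c' < e$. Exactly one
initial carry $c$ leads to the final carry $0$, and $c/e$ is then the tail of
$\gamma/e$. Running all $e$ choices in parallel needs only finitely many states.
Thus Theorem~\ref{T:roots} contains the implication ``algebraic implies
automatic'' of the theorems of Christol and Kedlaya.
\end{remark}

\subsection{Operations on automata}
\label{subsec:ops}

\begin{lemma} \label{L:basic}
Let $x, x'$ be generated by automata of sizes $N, N'$. One can construct in
polynomial time automata generating the following series.
\begin{enumerate}
\item[(a)] $cx + c'x'$ for $c, c' \in F$, with size at most $N + N'$.
\item[(b)] $x^{1/p}$, with size at most $2N$.
\item[(c)] $\sum_{\gamma \geq 0} x_{\gamma+m} t^\gamma$ for an integer $m \geq 0$
given in unary, with size at most $(m+1)N$.
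\item[(d)] $f/c$ for $f, c \in \FF_p[t]$ of degree at most $D$ with
$c(0) \neq 0$, with size at most $D+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the direct sum.

For (b), we move the radix point by one place. Replace $V$ by $V \oplus V'$, let
the fractional digit $b$ act by $(u,u') \mapsto (B_b u, A_b R u)$, and let the
radix point act by $(u,u') \mapsto u'$. Replace $s_\rho$ by
$(s_\rho, A_{\lfloor p\rho \rfloor} R s_{\{p\rho\}})$, and $\tau$ by its $p$-th root.

For (c), replace $V'$ by a sum of copies indexed by a carry
$c \in \{0, \dots, m\}$. The radix point sends $u$ to $(Ru, m)$. The digit $a$
sends $(u,c)$ to $(A_{a'} u, c')$, where $a + c = a' + pc'$. The output on $(u,c)$
is obtained by feeding in the digits of $c$ and then applying $\tau$.

For (d), take $\Pi = \{0\}$, $V = \FF_p$, $s_0 = 1$, $B_0 = 1$ and $B_b = 0$ for
$b \neq 0$. Let $V'$ consist of the polynomials $g$ of degree at most $D$, and
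put $R(1) = f$, $A_a g = \Lambda_a(g c^{p-1})$ and $\tau(g) = g(0)/c(0)$. By
\eqref{eq:cartier} we have $\Lambda_a(g/c) = (A_a g)/c$, as required.
\end{proof}

In a product, an exponent may be a sum of two exponents with much longer
expansions. We deal with this by linear algebra.

\begin{lemma} \label{L:product}
Given automata of sizes $N_1, N_2$ generating $x$ and $x'$, one can construct in
polynomial time an automaton of size at most $2N_1N_2$ generating $xx'$.
\end{lemma}
\begin{proof}
Mark the data of the two automata with superscripts $1$ and $2$. Let $V$ be the
sum of two copies of $V^1 \otimes V^2$, indexed by a carry $c \in \{0,1\}$, and
put
\[
B_b(u_1 \otimes u_2, c) = \sum_{i+j+c = b+pc'} (B^1_i u_1 \otimes B^2_j u_2, c').
\]
Define $V'$ and the $A_a$ in the same way. Let $R$ act by $R^1 \otimes R^2$,
preserving the carry. Put $\tau(u_1 \otimes u_2, 0) = \tau^1(u_1) \tau^2(u_2)$,
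and let $\tau$ vanish when the carry is $1$. The set
$\Pi = \{ \{\rho_1 + \rho_2\} : \rho_i \in \Pi^i \}$ is stable under the shift,
and an exponent of $xx'$ can only have tails in $\Pi$. For $\theta \in \Pi$, put
\[
s^0_\theta = \sum_{\rho_1 + \rho_2 = \theta + c}
(s^1_{\rho_1} \otimes s^2_{\rho_2}, c).
\]

Fix an expansion of $\gamma$ with $m$ fractional digits and tail $\theta$, and
let $L \colon V \to F$ be the map
$\tau A_{a_{k-1}} \cdots A_{a_0} R B_{b_1} \cdots B_{b_m}$ attached to it. By the
rule for addition with carries, $L(s^0_\theta)$ is the sum of
$x_\alpha x'_{\alpha'}$ over the pairs with $\alpha + \alpha' = \gamma$ and
$p^m \alpha, p^m \alpha' \in \Zp$.

Let $T_\theta$ be the product of the $B_b$ along one period of $\theta$. Passing
from $L(s^0_\theta)$ to $L(T_\theta^j s^0_\theta)$ amounts to lengthening the
expansion by $j$ periods. Only finitely many pairs contribute to $(xx')_\gamma$,
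so $L(T_\theta^j s^0_\theta) = (xx')_\gamma$ for all large $j$. In particular,
$L(T_\theta^j (T_\theta - 1) s^0_\theta)$ vanishes for large $j$. Put
$D = \dim V$. As $T_\theta$ is invertible on $T_\theta^D V$, this expression
already vanishes for all $j \geq D$. Hence the vectors
$s_\theta = T_\theta^D s^0_\theta$ give the correct output for every expansion.
\end{proof}

\subsection{Reduction, relations and valuations}
\label{subsec:reduce}

\begin{lemma} \label{L:reduce}
Each of the following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Given an automaton generating $x$, find one of least size.
\item[(b)] Given automata generating $x_1, \dots, x_k$, find all
$\FF_p$-linear relations among these series.
\item[(c)] Given an automaton generating $x \neq 0$, find $v(x)$ and the leading
coefficient of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_0$ be the span of the vectors $B_{b_1} \cdots B_{b_m} s_\rho$, and let
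$V_0'$ be the span of the vectors $A_{a_{k-1}} \cdots A_{a_0} R u$ with
$u \in V_0$. Allowing longer and longer strings gives increasing chains of
subspaces, which are stationary from their first repetition. So $V_0$ and $V_0'$
can be computed in polynomial time. The same holds for the common kernel of the
maps $\tau A \cdots A$ on $V'$, and for that of the maps
$\tau A \cdots A R B \cdots B$ on $V$.

For (a), restrict to $V_0$ and $V_0'$, divide by these kernels, and discard the
$\rho$ with $s_\rho = 0$. Consider the table of coefficients of $x$ obtained by
cutting expansions into a left and a right part, at a point after the radix
point. Now $\dim V$ is the $\FF_p$-dimension of the span of its columns, and this
is a lower bound for any automaton generating $x$. The same applies to $V'$, with
cuts before the radix point. Finally, $\Pi$ is now the set of tails of the
exponents of $x$.

For (b), form the direct sum of the automata. Then $\sum c_i x_i = 0$ if and only
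if $\sum c_i \tau_i$ vanishes on $V_0'$.

For (c), let $N$ be the size, and put $\gamma = v(x)$. Put $S_0 = RV_0$ and
$S_{j+1} = \sum_a A_a S_j$. Then $\gamma < p^j$ if and only if $\tau S_j \neq 0$,
and the least such $j$ is less than $N$. We now find the digits of $\gamma$ from
left to right. At each place we choose the least digit for which the map attached
to the string so far is nonzero on the appropriate $S_i$, or on $V_0$ once we
have passed the radix point.

It remains to bound the number of fractional digits needed. The series
\[
x^{(m)} = \sum_{0 \leq \theta < 1}
x_{p^{-m}(\lfloor p^m \gamma \rfloor + \theta)}\, t^\theta \qquad (m \geq 0)
\]
has valuation $\{p^m \gamma\}$. Its coefficients are the values, on vectors not
depending on $m$, of the map $V \to F$ attached to the first $m$ fractional
digits. So the $x^{(m)}$ span an $F$-vector space of dimension at most $N$.
Series with distinct valuations are linearly independent, so $\{p^m \gamma\}$
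takes at most $N$ values. Hence $p^a(p^k-1)\gamma \in \ZZ$ for some $a \geq 0$
and $k \geq 1$ with $a + k \leq N$. Two distinct numbers of this kind differ by
more than $p^{-2N}$. Thus $2N$ fractional digits determine $\gamma$, and we find
it by trying all pairs $(a,k)$.
\end{proof}

\section{A normal form for Frobenius systems}
\label{sec:normal}

In this chapter we fix a matrix $M \in \Mat_n(\mathcal{O})$, invertible over $K$,
and an integer $\kappa \geq 1$ such that
\begin{equation} \label{eq:kappa}
v(M^{-1}) \geq -(p-1)\kappa .
\end{equation}
Running times are polynomial in $n$, $p$, $\kappa$ and the precision requested.
We first describe each construction with exact series, and then account for the
precision it uses.

\subsection{An invariant valuation}
\label{subsec:val}

Let $K_\infty$ be the union of the fields $\FF_p((t^{1/e}))$ with $e$ prime to
$p$. For $g \in K_\infty^n$, put $\Phi(g) = M^{-1} g^\sigma$. Since $M$ is
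integral and satisfies \eqref{eq:kappa}, we have
\begin{equation} \label{eq:phi}
p\,v(g) - (p-1)\kappa \leq v(\Phi g) \leq p\,v(g).
\end{equation}
In particular, $v(g) \geq \kappa + j$ implies $v(\Phi g) \geq \kappa + pj$.

\begin{lemma} \label{L:norm}
The limit $\hv(g) = \lim_j p^{-j} v(\Phi^j g)$ exists. It satisfies the
ultrametric inequality, and for $c \in K_\infty$ we have
\[
v(g) - \kappa \leq \hv(g) \leq v(g), \qquad \hv(cg) = v(c) + \hv(g), \qquad
\hv(\Phi g) = p\,\hv(g).
\]
If $g \in K^n$ is nonzero, then $p^a(p^k-1)\hv(g) \in \ZZ$ for some $a \geq 0$
and $k \geq 1$ with $a + k \leq n$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi}, the sequence $p^{-j} v(\Phi^j g)$ is nonincreasing, and it
drops by at most $(p-1)\kappa p^{-j-1}$ at step $j$. This gives the existence of
the limit and the first formula, and the other properties are inherited from $v$.
Vectors of $K^n$ on which $\hv$ takes distinct values modulo $\ZZ$ are linearly
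independent over $K$. Hence two of the numbers $p^j \hv(g) = \hv(\Phi^j g)$ with
$0 \leq j \leq n$ are congruent modulo $\ZZ$.
\end{proof}

\subsection{Splitting off one block}
\label{subsec:block}

\begin{lemma} \label{L:block}
There exist an integer $l \geq 1$, numbers $\rho_1, \dots, \rho_l \in \PP$ whose
underlying set is one shift orbit, and matrices $C_1 \in \GL_l(\FF_p)$ and
$G_1 \in \Mat_{n \times l}(\mathcal{O})$, with the following properties. Put
$\Theta_1 = \diag(t^{\rho_a})$ and $D_1 = \Theta_1^\sigma C_1 \Theta_1^{-1}$.
\begin{enumerate}
\item[(a)] All exponents in $D_1$ are integers, and $G_1^\sigma D_1 = M G_1$.
\item[(b)] For all $c \in K^l$, we have $v(G_1 c) \leq v(c) + \kappa$.
\end{enumerate}
One can compute the $\rho_a$, $C_1$, and $G_1$ modulo $t^N$ in polynomial time
from $M$ modulo $t^{N + O(p\kappa)}$.
\end{lemma}
\begin{proof}
Let $g_0$ be the first standard basis vector. Put $m_j = v(\Phi g_j)$ and
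$g_{j+1} = t^{-m_j} \Phi g_j$, so that $v(g_j) = 0$ and $m_j \leq 0$. By
\eqref{eq:phi}, $g_j$ modulo $t^{\kappa+1}$ determines $m_j$, and it determines
$g_{j+1}$ modulo $t^{\kappa+1}$. We have
\[
\hv(g_0) = \sum_{i<j} m_i p^{-i-1} + p^{-j} \hv(g_j), \qquad
-\kappa \leq \hv(g_j) \leq 0 .
\]
By the last part of Lemma~\ref{L:norm}, $O(n + \log \kappa)$ steps therefore
determine $\hv(g_0)$ exactly. We then also know $\hv(g_n)$, which lies in $\Zp$.

Put $u_0 = t^{-\hv(g_n)} g_n$ and $u_j = \Phi^j u_0$. Then $\hv(u_j) = 0$, so
$0 \leq v(u_j) \leq \kappa$. Say that a vector has \emph{class} $\rho \in \PP$ if
it lies in $t^\rho K^n$. Each $u_j$ has a class, and these classes run through one
shift orbit, of length at most $n$.

The subspace $\mathcal{N} = \{g : v(g) \geq \kappa + 1\}$ of $K_\infty^n$ is
stable under $\Phi$. Modulo $\mathcal{N}$, the $u_j$ are nonzero, and they span a
$\Phi$-stable $\FF_p$-vector space of dimension at most $E = n^2(\kappa+1)$. So
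$\Phi$ is bijective on the span of the $u_j$ with $j \geq E$. Choose a basis of
this span from among $u_E, \dots, u_{2E}$. Let $\rho_1, \dots, \rho_l$ be the
classes of its members, and let $w^0$ be the matrix having them as columns. Then
\[
\Phi(w^0)\, C_1 \equiv w^0 \pmod{\mathcal{N}}
\]
for a unique $C_1 \in \GL_l(\FF_p)$. As $\Phi$ maps the part of class $\rho$
bijectively onto the part of class $\{p\rho\}$, the entry $(C_1)_{ab}$ vanishes
unless $\rho_b = \{p\rho_a\}$. Hence $D_1$ has integer exponents.

The map $w \mapsto \Phi(w) C_1$ preserves the class of each column, and by
\eqref{eq:phi} it contracts the set of matrices congruent to $w^0$ modulo
$\mathcal{N}$. Iterating it from $w^0$ therefore converges to a matrix $w$ with
$w^\sigma C_1 = Mw$. We have $v(w) \geq 0$, and column $a$ has class $\rho_a$. So
$w = G_1 \Theta_1$ with $G_1$ a matrix over $\mathcal{O}$, and (a) holds.

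If $c \in \FF_p^l$ is nonzero, then the vectors $\Phi^j(wc) = w C_1^{-j} c$ are
nonzero and finite in number, so $\hv(wc) = 0$. By separating leading terms and
using the ultrametric inequality, we get $\hv(wc) = v(c)$ for all
$c \in K_\infty^l$. Therefore
\[
v(G_1 c) \leq \hv(w \Theta_1^{-1} c) + \kappa = v(\Theta_1^{-1} c) + \kappa
\leq v(c) + \kappa,
\]
which is (b).

Up to the choice of $C_1$, we used only $M^{-1}$ modulo $t^{\kappa+1}$. For
$N > \kappa$, we get $w$ modulo $t^N$ from $M^{-1}$ modulo $t^N$ after
$O(\log N)$ iterations. Finally, $M$ modulo $t^{N + 2(p-1)\kappa}$ determines
$M^{-1}$ modulo $t^N$. A vector of class $\rho$ is stored as $\rho$ together with
a vector over $K$, so the denominator of $\rho$ affects the cost only through its
number of digits.
\end{proof}

\subsection{The triangular form}
\label{subsec:triangular}

\begin{prop} \label{P:normal}
There exist $\rho_1, \dots, \rho_n \in \PP$ whose underlying set $\Pi$ is a union
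of shift orbits, a matrix $G \in \Mat_n(\mathcal{O})$ invertible over $K$, and a
matrix $U \in \Mat_n(\FF_p[t, t^{-1}])$, such that
\[
G^\sigma U = MG
\]
and the following holds. With $\Theta = \diag(t^{\rho_a})$, the matrix
$\tU = \Theta^{-\sigma} U \Theta$ is block upper triangular, its diagonal blocks
are constant and invertible, and all its exponents lie in $[-p(\kappa+1), 0]$.
One can compute the $\rho_a$, $U$, and $G$ modulo $t^N$ in polynomial time from
$M$ modulo $t^{N + O(n^2 p \kappa)}$.
\end{prop}
\begin{proof}
We first triangularize. Take $G_1$ as in Lemma~\ref{L:block}. By (b), it has rank
$l$ and its elementary divisors have valuation at most $\kappa$. Gaussian
elimination, always pivoting on an entry of least valuation, gives
\[
G_1 = T_1 \begin{pmatrix} Z_1 \\ 0 \end{pmatrix}, \qquad
T_1 \in \GL_n(\mathcal{O}), \quad Z_1 \in \Mat_l(\mathcal{O}), \quad
v(Z_1^{-1}) \geq -\kappa .
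\]
By (a),
\[
T_1^{-\sigma} M T_1 =
\begin{pmatrix} Z_1^\sigma D_1 Z_1^{-1} & * \\ 0 & M' \end{pmatrix}.
\]
Here $M'$ is integral. Its inverse is a block of $T_1^{-1} M^{-1} T_1^\sigma$, so
it satisfies \eqref{eq:kappa} with the same $\kappa$.

Repeating this with $M'$, we obtain $T \in \GL_n(\mathcal{O})$ and a block
diagonal integral matrix $Z$ with $v(Z^{-1}) \geq -\kappa$, such that
$U' = (TZ)^{-\sigma} M (TZ)$ is block upper triangular with diagonal blocks
$D_i = \Theta_i^\sigma C_i \Theta_i^{-1}$. Let $\Theta$ be the block diagonal
matrix formed from the $\Theta_i$. Then $\tU' = \Theta^{-\sigma} U' \Theta$ has
diagonal blocks $C_i$, and $v(\tU') \geq -p(\kappa+1)$.

Next we remove the positive exponents from $\tU'$, one block superdiagonal at a
time, starting next to the diagonal. For each block $(i,j)$ on the current
superdiagonal, let $f$ be the sum of its terms with positive exponent, and put
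\[
b_{ij} = -\sum_{k \geq 0} C_i^{-k-1} f^{\sigma^k} C_j^k, \qquad \text{so that}
\qquad b_{ij}^\sigma C_j - C_i b_{ij} = f .
\]
Let $\widetilde{B}$ be the identity plus the matrix with blocks $b_{ij}$.
Replacing $\tU'$ by $\widetilde{B}^{-\sigma} \tU' \widetilde{B}$ subtracts $f$
from block $(i,j)$, and does not change the diagonal or the earlier
superdiagonals. Since $\widetilde{B}$ and its inverse have valuation $0$, the
bound on $v(\tU')$ is preserved.

This change of basis is defined over $K$. Indeed,
$f' = \Theta_i^\sigma f \Theta_j^{-1}$ consists of terms of $U'$, and
$\Theta_i b_{ij} \Theta_j^{-1}$ is the limit of the iteration
$b \mapsto D_i^{-1}(b^\sigma D_j - f')$ started at $0$. So
$B = \Theta \widetilde{B} \Theta^{-1}$ has integer exponents. These exceed $-1$,
so $B$ is integral.

Let $G$ be the product of $TZ$ with the successive matrices $B$, and put
$U = G^{-\sigma} M G$. The exponents of $U$ are integers and are bounded on both
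sides, so its entries are Laurent polynomials. This proves existence.

Each of the at most $n$ rounds of triangularization loses $O(np\kappa)$ terms of
precision, and each of the at most $n$ superdiagonals loses $O(p\kappa)$. The
exponents of $f$ are at least $p^{-2n}$, because each $\rho_a$ has denominator
less than $p^n$. So the series for $b_{ij}$ reaches precision $N$ after
$O(n + \log N)$ terms. The whole computation can therefore be run once, at the
stated precision, in polynomial time.
\end{proof}

We record that the exponents of $U = \Theta^\sigma \tU \Theta^{-1}$ lie in
\begin{equation} \label{eq:rangeU}
[-p(\kappa+1),\ p-1].
\end{equation}

\section{The fundamental matrix}
\label{sec:fund}

This chapter is devoted to the following form of Theorem~\ref{T:system}.

\begin{prop} \label{P:fund}
Let $M \in \Mat_n(\FF_p[t])$ be invertible over $\FF_p(t)$, and let
$\kappa \geq 1$. Suppose we are given a nonzero $\delta \in \FF_p[t]$ of degree at
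most $\kappa$, such that $M^* = \delta^{p-1} M^{-1}$ is a polynomial matrix of
degree at most $(p-1)\kappa$. In time polynomial in $n$, $p$, $\kappa$ and
$\deg M$, one can compute $C \in \GL_n(\FF_p)$ and automata of size at most
$n^2(3\kappa+4)$ generating the entries of a matrix $\Xi \in \GL_n(\HH)$ with
$\Xi^\sigma C = M\Xi$.
\end{prop}

The hypothesis implies \eqref{eq:kappa}. We take $\Pi$, $\Theta$, $G$, $U$ and
$\tU$ from Proposition~\ref{P:normal}, and we let $C$ be the constant term of
$\tU$. It is block upper triangular, with invertible diagonal blocks $C_i$.

\subsection{Solving the normal form}
\label{subsec:solve}

\begin{lemma} \label{L:upsilon}
There is a matrix $\tUp \in \GL_n(\HH)$ such that $\tUp^\sigma C = \tU \tUp$ and
all exponents of $\tUp - 1$ lie in $[-2\kappa-2, 0)$.
\end{lemma}
\begin{proof}
For a matrix $f$ over $\HH$ with only negative exponents, put
\[
S(f) = \sum_{j \geq 1} C^{j-1} f^{\sigma^{-j}} C^{-j} .
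\]
For each $\gamma < 0$, only finitely many summands have an exponent $\leq \gamma$.
So $S(f)$ is a matrix over $\HH$ with only negative exponents, and
$S(f)^\sigma C - C\,S(f) = f$.

The matrix $\tU - C$ is strictly block upper triangular and has only negative
exponents. The map $X \mapsto S((\tU - C)(1+X))$ preserves the set of matrices
with these two properties. If two of them agree on the first $k$ block
superdiagonals, their images agree on the first $k+1$. So the map has a fixed
point $X$. Then $\tUp = 1 + X$ is invertible and satisfies
$\tUp^\sigma C = \tU\tUp$. This equation gives
$p\,v(\tUp) \geq -p(\kappa+1) + v(\tUp)$, whence $v(\tUp) \geq -2\kappa - 2$.
\end{proof}

Put $\Upsilon = \Theta \tUp$ and $\Xi = G\Upsilon$. Then
\begin{equation} \label{eq:xi}
\Upsilon^\sigma C = U \Upsilon, \qquad \Xi^\sigma C = M \Xi .
\end{equation}
Since $M$ is integral, the second equation forces $v(\Xi) \geq 0$. It remains to
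construct automata for the entries of $\Xi$.

\subsection{The fractional digits}
\label{subsec:frac}

Let $V$ be the space of $n \times n$ matrices over $\FF_p[t,t^{-1}]$ with
exponents in $[-2\kappa-2, 0]$. The exponents of $\Upsilon$ lie in
$[-2\kappa-2, 1)$, so grouping them by their fractional parts gives
\[
\Upsilon = \sum_{\theta \in \QQ \cap [0,1)} t^\theta\, \Upsilon(\theta), \qquad
\Upsilon(\theta) \in V .
\]
For a digit $b$ and $Y \in V$, put
\[
B_b Y = \Lambda_b(UY)\, C^{-1}.
\]
By \eqref{eq:rangeU}, the exponents of $UY$ lie in $[-2p(\kappa+1), p-1]$, so
$B_b$ maps $V$ to itself.

Compare the terms in \eqref{eq:xi} whose exponents have fractional part $\theta$.
This gives
$\sum_b t^b\, \Upsilon((\theta+b)/p)^\sigma = U \Upsilon(\theta) C^{-1}$, and so
by \eqref{eq:cartier},
\begin{equation} \label{eq:recursion}
\Upsilon\left(\frac{\theta+b}{p}\right) = B_b \Upsilon(\theta).
\end{equation}
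Thus, if $\theta$ has the expansion $.b_1 \cdots b_m$ with tail $\rho$, then
$\Upsilon(\theta) = B_{b_1} \cdots B_{b_m} \Upsilon(\rho)$. We still have to find
the matrices $\Upsilon(\rho)$ for $\rho \in \PP$.

\begin{lemma} \label{L:unique}
Let $\Pi' \subset \PP$ be a finite union of shift orbits. Suppose that matrices
$Y(\rho) \in V$, for $\rho \in \Pi'$, satisfy
\begin{equation} \label{eq:cycle}
Y(\rho) = B_{\lfloor p\rho \rfloor}\, Y(\{p\rho\}),
\end{equation}
and that $E = \Theta^{-1} \sum_\rho t^\rho Y(\rho)$ has only negative exponents.
Then $E = 0$.
\end{lemma}
\begin{proof}
With $b = \lfloor p\rho \rfloor$ and $\rho' = \{p\rho\}$, equation
\eqref{eq:cycle} reads
\[
(t^\rho Y(\rho))^\sigma C = t^{\rho'} \cdot t^b \Lambda_b(U Y(\rho'))^\sigma .
\]
The right side is a sum of some of the terms of $t^{\rho'} U Y(\rho')$. Summing
over $\rho$ and multiplying by $\Theta^{-\sigma}$, we see that each entry of
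$E^\sigma C$ is a sum of some of the terms of the corresponding entry of $\tU E$.

Suppose $E \neq 0$, and let $E_i$ be its last nonzero block row. The $i$-th block
row of $\tU E$ is $C_i E_i$. Hence $p\,v(E_i) \geq v(E_i)$, which is impossible
because $v(E_i) < 0$.
\end{proof}

By \eqref{eq:recursion}, the matrices $\Upsilon(\rho)$ satisfy \eqref{eq:cycle}.
The only terms of $\tUp$ with nonnegative exponent are those of the identity
matrix, and in $\Upsilon$ these have their exponents in $\Pi$. So
Lemma~\ref{L:unique} shows that $\Upsilon(\rho) = 0$ for
$\rho \in \PP \setminus \Pi$.

The lemma also shows that $(\Upsilon(\rho))_{\rho \in \Pi}$ is the only solution
of \eqref{eq:cycle} for which $\Theta^{-1} \sum_\rho t^\rho Y(\rho) - 1$ has only
negative exponents. These conditions form a linear system over $\FF_p$ in at most
$n^3(2\kappa+3)$ unknowns. We solve it and put $s_\rho = \Upsilon(\rho)$.

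\subsection{The integer digits}
\label{subsec:int}

Let $V'$ be the space of $n \times n$ matrices over $\FF_p[t,t^{-1}]$ with
exponents in $[-2\kappa-2, \kappa+1]$. For $X \in V'$ and a digit $a$, put
\[
\langle X \rangle = \frac{\tr(XG)}{\delta} \in K, \qquad
A_a X = \Lambda_a(U X M^*).
\]
The exponents of $UXM^*$ lie in $[-2p(\kappa+1), p(\kappa+1)]$, so $A_a$ maps
$V'$ to itself. From $G = M^{-1} G^\sigma U$ we get
$\langle X \rangle = \tr(U X M^* G^\sigma)/\delta^\sigma$. Hence by
\eqref{eq:cartier},
\begin{equation} \label{eq:integer}
\Lambda_a \langle X \rangle = \langle A_a X \rangle .
\end{equation}
Let $\tau(X)$ be the constant coefficient of $\langle X \rangle$. It is computed
from $G$ modulo $t^{3\kappa+3}$.

\begin{proof}[Proof of Proposition~\ref{P:fund}]
Fix indices $i, j$, and let $E_{ji}$ be the matrix unit in position $(j,i)$.
Define $R \colon V \to V'$ by $RY = \delta Y E_{ji}$, so that
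$\langle RY \rangle = (GY)_{ij}$.

We have $\Xi = \sum_\theta t^\theta G \Upsilon(\theta)$. So for an integer
$m \geq 0$, the coefficient of $t^{m+\theta}$ in $\Xi_{ij}$ is the coefficient of
$t^m$ in $\langle R\Upsilon(\theta) \rangle$. By \eqref{eq:integer}, if $m$ has
digits $a_{k-1} \cdots a_0$, this coefficient is
$\tau A_{a_{k-1}} \cdots A_{a_0} R \Upsilon(\theta)$. Together with
Section~\ref{subsec:frac}, this shows that our data form an automaton generating
$\Xi_{ij}$. Its size is $\dim V' = n^2(3\kappa+4)$, and all of it was computed in
polynomial time.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

The columns of $\Xi$ depend on choices, but they determine a canonical finite
vector space. This chapter exploits that space.

\subsection{The space of constants}
\label{subsec:const}

Let $D$ be a vector space over $\FF_p(t)$ with a basis $e$, written as a column.
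Let $\varphi \colon D \to D$ be an additive map with
$\varphi(cu) = c^p \varphi(u)$ and $\varphi(e) = Me$, where $M$ is invertible.
Extend $\varphi$ to $D \otimes \HH$ by the same rule. Suppose that
$\Xi^\sigma C = M\Xi$ with $\Xi \in \GL_n(\HH)$ and $C \in \GL_n(\FF_p)$. Then
$w = \Xi^{-1} e$ is a basis of $D \otimes \HH$, and
\[
e = \Xi w, \qquad \varphi(w) = Cw .
\]

\begin{lemma} \label{L:constants}
The $\FF_p$-span $W$ of $w$ is the set of elements of $D \otimes \HH$ whose
$\varphi$-orbit is finite.
\end{lemma}
\begin{proof}
The set $W$ is finite and stable under $\varphi$. Conversely, let $cw$ have a
finite orbit, where $c$ is a row vector over $\HH$. Subtracting an element of
$W$, we may assume that $c$ has no constant term. If $c \neq 0$, then
$v(c) \neq 0$. The coordinate vectors $c^{\sigma^j} C^j$ of $\varphi^j(cw)$ then
have the distinct valuations $p^j v(c)$, a contradiction.
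\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:system}]
Suppose first that $q = p$. Choose a nonzero $c \in \FF_p[t]$ such that
$M_0 = c^{p-1} M$ is a polynomial matrix. Apply Proposition~\ref{P:fund} to
$M_0$, with $\delta = \det M_0$, to get $\Xi_0$ and $C$. Then $\Xi = \Xi_0/c$
satisfies $\Xi^\sigma C = M\Xi$, and Lemmas~\ref{L:basic}(d) and~\ref{L:product}
give automata for its entries.

For general $q$, let $D$ be the $\FF_q(t)$-vector space with basis $e'$ and
$\varphi(e') = Me'$. Regard it as a vector space over $\FF_p(t)$, with a basis
$e$ containing $e'$. The case $q = p$ gives $e = \Xi_1 w$, with automata for
$\Xi_1$. By Lemma~\ref{L:constants}, multiplication by any $\epsilon \in \FF_q$
preserves $W$. If it acts on $e$ by the matrix $E$, then its matrix $\mu$ on $w$
is the unique solution over $\FF_p$ of $\Xi_1 \mu = E\,\Xi_1$. We find $\mu$ by
Lemma~\ref{L:reduce}(b).

We can therefore compute an $\FF_q$-basis $w'$ of $W$, and the matrix $C$ over
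$\FF_q$ with $\varphi(w') = Cw'$. Write $e' = \Xi w'$. The entries of $\Xi$ are
known $\FF_q$-linear combinations of entries of $\Xi_1$, and applying $\varphi$
gives $\Xi^\sigma C = M\Xi$.

Finally, $x = \Xi y$ satisfies $x^\sigma = Mx$ if and only if $y^\sigma = Cy$. In
that case, $y$ minus its constant term satisfies the same equation and has
nonzero valuation, so it vanishes.
\end{proof}

\subsection{Roots of polynomials}
\label{subsec:roots}

\begin{proof}[Proof of Theorem~\ref{T:roots}]
We may take $h \geq 1$. Suppose first that $P$ is monic and separable in $z$. The
case $d = 1$ is covered by Lemma~\ref{L:basic}, so let $d \geq 2$.

Put $D = \FF_q(t)[z]/(P)$, and let $\varphi$ be the $p$-th power map. As a basis
$e$ over $\FF_p(t)$ take the $n = dr$ elements $\epsilon z^i$, where $i < d$ and
$\epsilon$ runs over a basis of $\FF_q$ containing $1$. Then $M$ is a polynomial
matrix of degree at most $pdh$. The discriminant
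$\delta = \det(\Tr(e_k e_l))$ is a nonzero polynomial of degree at most $2ndh$.
Since $\Tr(u^p) = \Tr(u)^p$, we have $\delta^p = \det(M)^2 \delta$. Hence $M$ is
invertible, and $\delta^{p-1} M^{-1} = \det(M) \adj(M)$ is a polynomial matrix of
degree at most $2npdh$. So Proposition~\ref{P:fund} applies with
$\kappa = 4ndh$, and it gives automata for $\Xi$ of size $O(n^3 dh)$.

By Lemma~\ref{L:constants}, $W$ is a subring of $D \otimes \HH$ containing
$\FF_q$. It is reduced, because $\varphi$ is injective on it. Write
\[
e_k e_l = \sum_j m_{kl}^j e_j, \qquad w_a w_b = \sum_c \mu_{ab}^c w_c,
\]
where the $m_{kl}^j \in \FF_p[t]$ are known and the $\mu_{ab}^c \in \FF_p$ are to
be found. Substituting $e = \Xi w$ gives
\[
\sum_{a,b} \Xi_{ka} \Xi_{lb}\, \mu_{ab}^c = \sum_j m_{kl}^j\, \Xi_{jc}
\qquad (1 \leq k, l, c \leq n).
\]
Because $\Xi$ is invertible, these linear equations determine the $\mu_{ab}^c$.
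They involve only products of two series, so we can solve them in polynomial time
by Lemmas~\ref{L:basic}, \ref{L:product} and~\ref{L:reduce}(b). The rows of $\Xi$
belonging to the basis elements $\epsilon$ are constant, and they give the
inclusion $\FF_q \subseteq W$.

Berlekamp's algorithm \cite{berlekamp} now decomposes the finite reduced ring $W$
as a product of fields $F_1 \times \cdots \times F_s$, in polynomial time. It
suffices to compute the subring on which $\varphi$ is the identity, and to split
$W$ into the eigenspaces of the elements of a basis of that subring. As $w$ is a
basis of $D \otimes \HH$, we obtain an isomorphism of $\FF_q((t^\QQ))$-algebras
\[
\FF_q((t^\QQ))[z]/(P) = W \otimes_{\FF_p} \HH = \prod_{i=1}^s F_i((t^\QQ)).
\]
Let $x_i$ be the $i$-th component of $z$. If $z = e_k$, then $x_i$ is the sum over
$a$ of $\Xi_{ka}$ times the image of $w_a$ in $F_i$. So Lemma~\ref{L:basic}(a)
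gives an automaton of size $O(n^4 dh)$ generating $x_i$. Homomorphisms of
$\FF_q((t^\QQ))$-algebras from the left side to $\Fbar((t^\QQ))$ correspond to
roots of $P$, and those from the right side correspond to pairs $(i, \iota)$.
This proves the theorem in this case.

Next let $P$ be monic but possibly inseparable. The polynomial
$P_0 = P/\gcd(P, \partial P/\partial z)$ is monic and separable, so we can find
its roots. It is the product of the separable irreducible factors of $P$ whose
multiplicity is prime to $p$. Removing all powers of these factors from $P$, by
further gcd computations, leaves a polynomial of the form $P_1(t, z^p)$. By
Gauss's lemma, $P_0$ and $P_1$ have degree at most $h$ in $t$. We find the roots
of $P_1$ recursively, and take their $p$-th roots by Lemma~\ref{L:basic}(b). The
recursion has depth at most $\log_p d$, so the sizes grow by a factor of at most
$d$.

In general, let $c \in \FF_p[t]$ be the norm of the leading coefficient of $P$.
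The series $cx$, for $x$ a root of $P$, are the roots of a monic polynomial of
degree $d$ in $z$ and at most $h(rd+1)$ in $t$. With $m = v(c)$, we recover
$t^m x$ as the product of $cx$ and $t^m/c$, using Lemmas~\ref{L:basic}(d)
and~\ref{L:product}. None of the size bounds involves $p$.
\end{proof}

\begin{cor} \label{C:size}
Let $x \in F((t^\QQ))$ satisfy $v(x) \geq 0$, and suppose that it is a root of a
nonzero polynomial in $F[t,z]$ of degrees at most $h$ in $t$ and $d$ in $z$. Then
$x$ is generated by an automaton with values in $F$, of size polynomial in $d$,
$h$ and $[F:\FF_p]$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:roots} over $F$. Since $x$ is fixed by conjugation of
coefficients over $F$, the corresponding field $F_i$ is $F$ itself. Remove the
factor $t^m$ by Lemma~\ref{L:basic}(c).
\end{proof}

\subsection{Field operations}
\label{subsec:arith}

\begin{proof}[Proof of Theorem~\ref{T:arith}]
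We can multiply by powers of $t$ using Lemmas~\ref{L:basic}(d)
and~\ref{L:product}. So we may suppose that all the series we combine have
nonnegative valuation. Part (c) then follows from Lemmas~\ref{L:product},
\ref{L:basic}(a) and~\ref{L:reduce}.

In (a), resultants give polynomials vanishing at $x+y$ and $xy$, and
Lemmas~\ref{L:basic}(a) and~\ref{L:product} give automata. To invert $y$, apply
Theorem~\ref{T:roots} to the reversed polynomial of $y$. Among the roots with
coefficients in $F$, use (c) to select the one whose product with $y$ is $1$.

For (b), let $P(t,y)$ be the given polynomial with root $x$. By gcd computations,
remove from $P$ every irreducible factor that divides all the coefficients of
$g$ as a polynomial in $z$. The series $x$ remains a root, and the resultant
$Q(t,z)$ of $P$ and $g$ with respect to $y$ is now nonzero. Every root of
$g(t,x,z)$ is a root of $Q$. We compute the roots $x_i$ of $Q$ by
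Theorem~\ref{T:roots}, and we must decide for each $i$ whether $g(t,x,x_i) = 0$.

After rescaling $x$, $x_i$ and $g$ by powers of $t$, evaluate $g(t,x,x_i)$ by
Horner's rule, applying Lemma~\ref{L:reduce}(a) after every addition and
multiplication. Each intermediate value has the form $g'(t,x,x_i)$, where the
degrees of $g'$ are at most those of $g$. Taking two resultants shows that it is
a root of a nonzero polynomial over $F_i[t]$ of polynomially bounded degrees. By
Corollary~\ref{C:size}, its reduced automaton has polynomial size. So the
evaluation takes polynomial time, and Lemma~\ref{L:reduce}(b) tests the result.

For each output $u$, we finally use Lemmas~\ref{L:reduce}(c) and~\ref{L:basic}(c)
to pass to the least $m \geq 0$ with $v(t^m u) \geq 0$, and we reduce the
automaton. This $m$ is at most the degree in $t$ of the output polynomial. The
last assertion of the theorem now follows from Corollary~\ref{C:size}.
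\end{proof}

\section{Further questions}
\label{sec:further}

We close by explaining why the theorems take the form they do, and by listing
what they leave open.

\subsection{Lower bounds}

The following examples show that the automata must be linear, that division
needs a polynomial as well as an automaton, and that Theorem~\ref{T:arith}(c)
cannot be proved by expanding to polynomial precision.

\begin{prop} \label{P:lower}
Let $k \geq 2$.
\begin{enumerate}
\item[(a)] There is a polynomial $f \in \FF_p[t]$ of degree $k$ such that every
deterministic finite automaton computing the coefficients of $1/f$ has at least
$p^k - 1$ states, in either reading direction.
\item[(b)] The series $x = 1 - t^{p^k-1}$ is generated by a linear automaton of
size $O(k)$, but every linear automaton generating $1/x$ has size at least
$p^k - 1$.
\item[(c)] There are $k$ power series over $\FF_{p^k}$, each a root of a
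polynomial of degree $p$ in $z$ and $1$ in $t$, whose sum has valuation $p^{k-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that a sequence $(y_m)$ has period $p^k - 1$. Cutting expansions $k$
digits from the right produces the table $y_{p^k i + j} = y_{i+j}$.

For (a), let $f$ be a primitive polynomial, so that the coefficients of $1/f$
have exact period $p^k - 1$. The table then has $p^k - 1$ distinct rows and as
many distinct columns, and these require distinct states.

For (b), the exponent $p^k - 1$ is a single string of $k$ digits, which gives the
upper bound. The table for $1/x$ contains a permutation matrix of order
$p^k - 1$, and it factors through $V'$.

For (c), let $a_1, \dots, a_k$ be a basis of $\FF_{p^k}$ over $\FF_p$, and put
$x_i = \sum_{j \geq 0} (a_i t)^{p^j}$, so that $x_i - x_i^p = a_i t$. The matrix
$(a_i^{p^j})_{i, 0 \leq j < k}$ is invertible. So there are constants $c_i$ with
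$\sum_i c_i a_i^{p^j}$ equal to $0$ for $j < k-1$ and to $1$ for $j = k-1$. The
series $c_i x_i$ have the required sum.
\end{proof}

\subsection{Open problems}

An automaton lists a matrix for each digit, so its length is at least linear in
$p$. It is natural to ask whether a single coefficient of a root can be found in
time polynomial in $\log p$. This would already have consequences for ordinary
power series: applied to $(1-4t)^{-1/2}$, it would compute $\binom{2m}{m}$ modulo
$p$ in time polynomial in $\log m$ and $\log p$.

Theorem~\ref{T:arith}(c) extends at once to sums of products of a bounded number
of factors. We do not know the complexity of testing whether an arbitrary
polynomial expression in many presented series vanishes.

Finally, it would be interesting to have a version of Theorem~\ref{T:system} in
several variables. Our proof relies on the fact that $\hv$ takes at most $n$
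values modulo $\ZZ$ and on elimination over a discrete valuation ring, and the
second of these has no direct substitute there.

\end{document}
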